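\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\imra}{\looparrowright}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Immersions of punctured manifolds]{Immersions of punctured manifolds: a homological criterion and the structure of the immersion order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman, Kasprowski, Kreck and Teichner order closed manifolds of the same dimension by setting $M\le N$ if $M$ minus a point immerses in $N$. In dimension~$4$ we characterise this relation by group homology, with no assumptions on fundamental groups or Stiefel--Whitney classes. We find all gaps in the $4$-dimensional order and show that every other interval contains every countable partial order. In dimension $n$, the order contains every countable partial order if and only if $n\ge3$, and it has a maximum if and only if $n\le 3$. This answers two questions of those authors.
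\end{abstract}
\maketitle

\section{Introduction}

Unless we say otherwise, a manifold is smooth, closed and connected, and $M_*$ is the complement of a point in $M$. For manifolds of equal dimension, Freedman, Kasprowski, Kreck and Teichner \cite{FKKT} write $M\le N$ if there is an immersion $M_*\imra N$. They write $M\bowtie N$ if $M\le N\le M$, and $M<N$ if $M\le N\not\le M$. This defines the \emph{immersion order} on $\bowtie$-classes. A \emph{$\varphi$-immersion} is an immersion $M_*\imra N$ that induces the homomorphism $\varphi$ on fundamental groups.

We keep their notation. Thus $w_i(M)$ is a Stiefel--Whitney class of the stable normal bundle, $c\colon M\to B\pi_1M$ is the classifying map, and $[M]$ is the fundamental class with coefficients twisted by $w=w_1(M)$. We also regard $w_1(M)$ as a character of $\pi_1M$. The manifold $M$ is \emph{almost spin} if its universal cover is spin. In that case $w_2(M)=c^*w_2^\pi(M)$ for a unique $w_2^\pi(M)\in H^2(\pi_1M;\Z/2)$.

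The main theorem of \cite{FKKT} says that, in dimension $4$, $M\le N$ holds exactly when some map of Postnikov $2$-types preserves $w_1$ and $w_2$. The answer depends only on the \emph{immersion types} $(\pi_1,w_1,w_2^\pi,\pm c_*[-])$, and it is expressed in those terms under additional hypotheses on $\varphi$, $w_2$ and $\pi_1N$ \cite[Corollaries 1.12, 1.13 and 4.7]{FKKT}. For general $\varphi$, \cite[Theorem 4.15]{FKKT} gives a condition that involves the chain complexes of $M$ and $N$ and does not control $w_2$. The authors ask whether there is a maximum among all $4$-manifolds, and whether the division order on $\mathbb N$ occurs as a suborder. We remove the additional hypotheses and answer both questions.

\subsection{A criterion for arbitrary fundamental groups}

For a group $G$ with a character $w\colon G\to\{\pm1\}$ and a left $\Z G$-module $A$, put
\[
T_n(G;A):=\Tor_n^{\Z G}(\Z^w,A)\oplus\Tor_{n-2}^{\Z G}(\Z/2,A).
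\]
Let $I_G\subset\Z G$ be the augmentation ideal. The connecting homomorphism is an isomorphism
\[
\partial\colon H_4(G;\Z^w)\oplus H_2(G;\Z/2)=T_4(G;\Z)\longrightarrow T_3(G;I_G).
\]
For a $4$-manifold $N$ with fundamental group $G$ we define
\[
\tau(N):=\partial\bigl(c_*[N],\,c_*(w_2(N)\cap[N])\bigr)\in T_3(G;I_G).
\]
Since $w_2(N)$ is the second Wu class, the second entry is the image of $c_*[N]$ modulo $2$ under the dual of squaring $H^2(G;\Z/2)\to H^4(G;\Z/2)$. So $\tau(N)$ is determined by $c_*[N]$. A homomorphism $\varphi\colon\pi\to G$ that respects the characters induces a change of rings map $\varphi_*\colon T_3(\pi;I_\pi)\to T_3(G;\Z G\otimes_{\Z\pi}I_\pi)$.

\begin{thm}\label{thm:criterion}
Let $M,N$ be $4$-manifolds with fundamental groups $\pi,G$, and let $\varphi\colon\pi\to G$ be any homomorphism. A $\varphi$-immersion exists if and only if the following hold.
\begin{enumerate}
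\item $\varphi^*w_1(N)=w_1(M)$.
\item If $N$ is almost spin, then so is $M$, and $\varphi^*w_2^\pi(N)=w_2^\pi(M)$.
\item There is a $\Z G$-linear map $\alpha\colon I_G\to\Z G\otimes_{\Z\pi}I_\pi$ with $\alpha_*\tau(N)=\varphi_*\tau(M)$.
\end{enumerate}
If $N$ is almost spin, the equation in (3) need only be checked in the first summand of $T_3$.
\end{thm}

For an isomorphism $\varphi$, condition (3) reads $\varphi_*\tau(M)\in\End_{\Z G}(I_G)\cdot\tau(N)$. If moreover $H^1(G;\Z G)=0$, every endomorphism of $I_G$ extends to $\Z G$ and so acts on $T_3(G;I_G)$ by an integer. We then recover the condition of \cite[Corollary 1.12]{FKKT} that $\varphi_*c_*[M]$ be a multiple of $c_*[N]$. The use of the augmentation ideal as a universal coefficient module is classical; compare the Berstein--\v Svarc class \cite{DR} and Turaev's work on Poincar\'e $3$-complexes \cite{Tur}.

\subsection{Intervals in the order on $4$-manifolds}

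Let $E$ denote the non-orientable $S^3$-bundle over $S^1$. By an embedding of partial orders we mean a map that preserves and reflects $\le$.

\begin{thm}\label{thm:intervals}
Let $M<N$ be $4$-manifolds.
\begin{enumerate}
\item If $M$ is orientable and $N\bowtie M\#E$, then no $X$ satisfies $M<X<N$.
\item In every other case, every countable partial order embeds in $\{X\mid M<X<N\}/{\bowtie}$.
\end{enumerate}
\end{thm}

In particular the order on orientable $4$-manifolds is dense, and each of its intervals with distinct endpoints contains the division order. The proof also shows that the criterion of Theorem~\ref{thm:criterion} cannot be made algorithmic.

\begin{thm}\label{thm:undecidable}
Fix a $4$-manifold $N$. There is an algorithm that decides, for a given triangulated $4$-manifold $Y$, whether $N\le Y$ if and only if $N\le E$.
\end{thm}

The model for Theorem~\ref{thm:intervals} is the fractal property of the homomorphism order of graphs, due to Fiala, Hubi\v cka, Long and Ne\v set\v ril \cite{FHLN}. Our key step, Corollary~\ref{cor:sparse}, is an analogue of the sparse incomparability lemma for graphs \cite{NR}. We obtain the analogues of graphs of large girth from strict hyperbolization, in the stably tangential form recently established by Bustamante, Reyes and Riolo \cite{BRR}. Incomparability comes from the word problem, in the manner of Adian, Rabin and Markov.

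\subsection{Manifolds of arbitrary dimension}

\begin{thm}\label{thm:dimensions}
The immersion order on $n$-manifolds
\begin{enumerate}
\item contains every countable partial order if and only if $n\ge3$;
\item has a maximum if and only if $n\le3$.
\end{enumerate}
\end{thm}

That the order is finite for $n\le2$ and has a maximum for $n\le 3$ is shown in \cite[Section~2]{FKKT}. Reid's appendix to that paper exhibits a third class of non-orientable $3$-manifolds.

\subsection*{Outline}
Section~\ref{sec:background} collects what we need about immersions and partial orders. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}. In Section~\ref{sec:thin} we construct the manifolds used in Section~\ref{sec:intervals} to prove Theorems~\ref{thm:intervals} and~\ref{thm:undecidable}. Section~\ref{sec:dimensions} proves Theorem~\ref{thm:dimensions}; the proof of its second part is independent of the other sections.

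\section{Background on immersions and partial orders}\label{sec:background}

Call a map between $4$-manifolds, closed or not, a \emph{$w$-map} if it pulls back $w_1$ and $w_2$ of the target to those of the source. We fix local orientations at the base points, so that a based $w$-map $f\colon M\to N$ has an integer degree, given by $f_*[M]=\deg(f)[N]$. The following is a consequence of Phillips' submersion theorem \cite{Phi}.

\begin{thm}[{\cite[Proposition 2.3 and Theorem 3.2]{FKKT}}]\label{thm:FKKT}
For $3$-manifolds, $M\le N$ if and only if some homomorphism $\pi_1M\to\pi_1N$ respects $w_1$. For $4$-manifolds, a $\varphi$-immersion exists if and only if some $w$-map $M_*\to N$ induces $\varphi$.
\end{thm}

In particular, a $4$-manifold $X$ satisfies $E\le X$ exactly when it is non-orientable \cite[Proposition 1.2]{FKKT}. Since $(M\#M')_*\simeq M_*\vee M'_*$, in dimensions $3$ and $4$ we have
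\begin{equation}\label{eq:join}
M\#M'\le X\iff M\le X\text{ and }M'\le X.
\end{equation}

The next lemma restates the universality of the word order of Hubi\v cka and Ne\v set\v ril \cite{HN}. We include a proof. A \emph{string} is a finite, possibly empty, sequence of zeros and ones. Every string counts as a prefix of itself.

\begin{lem}\label{lem:strings}
Let $M$ and $Y_s$, for all strings $s$, be $n$-manifolds with $n\in\{3,4\}$. For a finite set $B$ of strings let $Y(B)$ be the connected sum of $M$ and the $Y_s$ with $s\in B$. Assume that
\begin{equation}\label{eq:prefix}
Y_t\le Y(B)\iff B\text{ contains a prefix of }t.
\end{equation}
Then every countable partial order embeds strictly between $M$ and $M\#Y_\emptyset$.
\end{lem}

\begin{proof}
By \eqref{eq:join}, $Y(A)\le Y(B)$ if and only if every string in $A$ has a prefix in $B$. List the elements of the partial order as $p_1,p_2,\dots$. Call a string $s$ of length $l\ge1$ \emph{admissible} if $s(i)=1$ for all $i\le l$ with $p_l\le p_i$. Let $A_j$ be the set of admissible strings whose length $l$ satisfies $l\le j$ and $p_l\le p_j$. This is a non-empty set of non-empty strings, so $M<Y(A_j)<M\#Y_\emptyset$.

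Suppose $p_m\le p_j$, and let $s\in A_m$ have length $l$. Then $p_l\le p_j$. If $l\le j$, then $s\in A_j$. If $l>j$, then the prefix of $s$ of length $j$ is admissible and lies in $A_j$. Hence $Y(A_m)\le Y(A_j)$.

Conversely, suppose $Y(A_m)\le Y(A_j)$. The string $s$ of length $m$ with $s(i)=1$ exactly when $p_m\le p_i$ lies in $A_m$. So it has a prefix in $A_j$, of length $l$ say. Admissibility gives $s(l)=1$, whence $p_m\le p_l\le p_j$.
\end{proof}

\section{The homological criterion and the proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

Fix $(G,w)$. Let $X$ be a connected CW-complex with a homomorphism $\pi_1X\to G$ and a class $v\in H^2(X;\Z/2)$. Let $C$ be the cellular chain complex of the associated $G$-cover, regarded as a complex of free right $\Z G$-modules by the $w$-twisted involution. Thus $H_n(X;A^w)=H_n(C\otimes_{\Z G}A)$. The augmentation and a cocycle for $v$ give a chain map
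\begin{equation}\label{eq:chain}
C\longrightarrow\Z^w\oplus\Z/2[2],
\end{equation}
where the summands lie in degrees $0$ and $2$. It lifts, uniquely up to chain homotopy, to the sum of free resolutions of the two summands. We obtain homomorphisms
\[
\theta\colon H_n(X;A^w)\longrightarrow T_n(G;A).
\]
They are natural in $(X,v)$, in $A$ and under change of groups, and they commute with connecting homomorphisms. For $A=\Z$ the second component sends $x$ to the image of $v\cap x$ in $H_{n-2}(G;\Z/2)$. Indeed, capping with the cocycle is a chain map $C\to C\otimes\Z/2[2]$ that lifts the second component of \eqref{eq:chain}.

For a $4$-manifold $N$ with fundamental group $G$ we take $v=w_2(N)$ and put $z_N:=\partial[N]\in H_3(N;I_G^w)$. Then $\theta(z_N)=\tau(N)$.

\begin{lem}\label{lem:universal}
Every element of $H_3(N;A^w)$ equals $\alpha_*z_N$ for some $\Z G$-linear map $\alpha\colon I_G\to A$.
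\end{lem}

\begin{proof}
Up to sign, $z_N$ is Poincar\'e dual to the class $b\in H^1(G;I_G)=H^1(N;I_G)$ of the extension $0\to I_G\to\Z G\to\Z\to0$. Since $\Z G$ is free, every element of $H^1(N;A)=\operatorname{Ext}^1_{\Z G}(\Z,A)$ has the form $\alpha_*b$.
\end{proof}

\begin{lem}\label{lem:theta}
For $X=BG\times K(\Z/2,2)$, with $v$ the fundamental class of the second factor, $\theta\colon H_3(X;A^w)\to T_3(G;A)$ is an isomorphism for every $A$.
\end{lem}

\begin{proof}
The integral homology of $K(\Z/2,2)$ in degrees $0,\dots,3$ is $\Z,0,\Z/2,0$. So the mapping cone of the lift of \eqref{eq:chain} is a non-negative complex of free modules with no homology in degrees at most $4$. This remains true of its homology after tensoring with $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Conditions (1) and (2) are clearly necessary, so we assume them. Put $A:=\Z G\otimes_{\Z\pi}I_\pi$ and regard $\Z G$-modules as $\Z\pi$-modules through $\varphi$. Let $z\in H_3(M;A^w)$ be the image of $z_M$ under $I_\pi\to A$, $x\mapsto1\otimes x$. By naturality, $\theta(z)=\varphi_*\tau(M)\in T_3(G;A)$.

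Let $f\colon M_*\to N$ be a $w$-map inducing $\varphi$. Since $H_3(M,M_*;A^w)=0$, the class $z$ comes from some $z'\in H_3(M_*;A^w)$. By Lemma~\ref{lem:universal}, $f_*z'=\alpha_*z_N$ for some $\alpha$. Applying $\theta$ gives (3).

Conversely, assume (3). If $N$ is almost spin, let $B=BG$ and $v=w_2^\pi(N)$. Otherwise let $B=BG\times K(\Z/2,2)$ with $v$ as in Lemma~\ref{lem:theta}. There are maps $g_M\colon M\to B$ and $g_N\colon N\to B$ that induce $\varphi$ and the identity, and that pull $v$ back to $w_2(M)$ and $w_2(N)$. Condition (3) implies
\begin{equation}\label{eq:inB}
(g_M)_*z=(g_N)_*\alpha_*z_N\in H_3(B;A^w).
\end{equation}
If $B=BG$, this is the first component of the equation in (3). Otherwise it follows from Lemma~\ref{lem:theta}.

In both cases $g_N$ is bijective on $\pi_1$ and surjective on $\pi_2$, so its homotopy fibre $F$ is simply connected. Put $P:=\pi_2F$ and let $\kappa\in H^3(B;P)$ be the primary obstruction to a section of $g_N$. Then $g_N^*\kappa=0$. We claim that $o:=g_M^*\kappa\in H^3(M;P)$ vanishes as well.

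The map $I_\pi\to A$ induces an isomorphism $H_0(\pi;P\otimes I_\pi^w)\cong H_0(G;P\otimes A^w)$, which carries $o\cap z_M$ to $\kappa\cap(g_M)_*z$. The latter is zero by \eqref{eq:inB}. On the other hand,
\[
o\cap z_M=o\cap\partial[M]=\pm\partial(o\cap[M]),
\]
where the last $\partial\colon H_1(M;P^w)\to H_0(M;P\otimes I_\pi^w)$ belongs to the exact sequence
\[
0\to P\otimes I_\pi\to P\otimes\Z\pi\to P\to0.
\]
The middle module is induced from the trivial group, so its twisted first homology on $\pi$, and hence on $M$, vanishes. Thus $\partial$ is injective, $o\cap[M]=0$, and $o=0$ by Poincar\'e duality.

As $M_*$ is homotopy equivalent to a $3$-complex, $g_M|_{M_*}$ therefore lifts up to homotopy along $g_N$. The lift is a $w$-map inducing $\varphi$, and Theorem~\ref{thm:FKKT} gives the immersion.
\end{proof}

\section{Thin $4$-manifolds}\label{sec:thin}

\begin{defi}
Let $Y$ be an almost spin $4$-manifold. A subgroup $H\le\pi_1Y$ is \emph{inessential} if $w_2^\pi(Y)|_H=0$ and $w_1(Y)|_H$ lifts to a homomorphism $H\to\Z$. For $r\ge1$, a $4$-manifold is \emph{$r$-thin} if it is almost spin, its fundamental group is torsion-free, and every subgroup generated by $r$ elements is inessential.
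\end{defi}

Free subgroups are inessential. So are subgroups, conjugates and free products of inessential subgroups. A free factor of an $r$-generated group is a quotient of it and hence $r$-generated. By the Kurosh subgroup theorem, connected sums of $r$-thin manifolds are therefore $r$-thin.

Thin summands do not help to receive immersions from manifolds with few generators.

\begin{lem}\label{lem:absorb}
Let $Y$ be $r$-thin and let $V$ be a $4$-manifold with $r$-generated fundamental group. Assume that $X$ is non-orientable, or that $X$ and $Y$ are both orientable. Then $V\le X\#Y$ implies $V\le X$.
\end{lem}

\begin{proof}
Let $Z$ consist of $X$ and $Y$ joined by an arc, and let $w_1,w_2$ be the classes on $Z$ that restrict to those of $X$ and $Y$. The composition $V_*\to X\#Y\to Z$ preserves these classes. It lifts to the cover $Z_H$ that corresponds to the image $H$ of $\pi_1V$. It suffices to find a map $Z_H\to X$ that preserves $w_1$ and $w_2$.

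The space $Z_H$ consists of covers of $X$ and covers of $Y$, joined by arcs. Map each cover of $X$ by its projection. The fundamental group of each cover $Y'$ of $Y$ is a free factor of $H$, hence inessential. So $w_2(Y')=0$ and $w_1(Y')$ is induced by a map $Y'\to S^1$. If $X$ is non-orientable, compose this map with an orientation-reversing loop in $X$. Otherwise map $Y'$ to a point. Finally, send the arcs to paths.

The resulting map preserves $w_2$, which is determined by its restrictions to the covers. It preserves $w_1$ up to a cochain supported on the arcs. In the orientable case there is nothing to correct. In the other case we correct $w_1$ by adding orientation-reversing loops to the paths.
\end{proof}

We use the following three known results.

\begin{thm}\label{thm:tools}\leavevmode
\begin{enumerate}
\item For every $4$-manifold $N$ there are an aspherical $4$-manifold $Y_0$ and a stably tangential map $Y_0\to N$ that has degree one modulo $2$, and degree one if $N$ is orientable, such that $\pi_1Y_0$ is word hyperbolic and embeds in some $\mathrm{GL}_m(\Z)$.
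\item For every word hyperbolic group $\Gamma$ and every $r$ there is a finite set $S\subset\Gamma\smallsetminus\{1\}$ such that every $r$-generated subgroup containing no conjugate of an element of $S$ is free.
\item Let $H$ be a non-cyclic, freely indecomposable, $r$-generated group that acts minimally and without inversions on a simplicial tree. If the fixed set of each non-trivial element has diameter at most $D$, then the quotient graph has at most $2D(r-1)$ edges.
\end{enumerate}
\end{thm}

In (1), $Y_0$ is the strict hyperbolization of Charney and Davis \cite{CD}, which builds on \cite{DJ}. The map is stably tangential for suitable arithmetic hyperbolizing pieces by \cite[Theorem~A and the discussion following it]{BRR}, and linearity is due to Lafont and Ruffoni \cite[Theorem 1.2]{LR}. Part (2) is the main theorem of \cite{KW1} applied to a Cayley graph; the statement goes back to Gromov. Part (3) is Weidmann's form \cite{Wei} of Sela's acylindrical accessibility; see also \cite[Theorem 1.1]{KW2}.

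\begin{prop}\label{prop:thin}
For every $4$-manifold $N$ and every $r$ there are an $r$-thin manifold $Y$ and a $w$-map $Y\to N$ of degree one.
\end{prop}

\begin{proof}
The degrees of $w$-maps from $r$-thin manifolds to $N$ form a subgroup $J\le\Z$, because we can take connected sums and reverse local orientations. Let $h\colon Y_0\to N$ be a $w$-map, where $Y_0$ is aspherical and $\Gamma=\pi_1Y_0\le\mathrm{GL}_m(\Z)$ is word hyperbolic. We claim that $\deg h\in J$.

Take $S$ from Theorem~\ref{thm:tools}(2), and let $\ell\ne p$ be primes. Let $\Gamma_j\le\Gamma$ be the kernel of reduction modulo $p^j$ and put $d=[\Gamma:\Gamma_1]$. Since $\Gamma$ is torsion-free, we can choose $j$ with $s^d\notin\Gamma_j$ for all $s\in S$. As $\Gamma_1/\Gamma_j$ is a $p$-group, a Sylow $\ell$-subgroup of $\Gamma/\Gamma_j$ has order dividing $d$. Its preimage in $\Gamma$ therefore contains no conjugate of an element of $S$. The corresponding cover of $Y_0$ is $r$-thin and has degree prime to $\ell$. Since $\ell$ was arbitrary, the degrees of the $r$-thin finite covers of $Y_0$ have greatest common divisor one. This proves the claim.

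Apply Theorem~\ref{thm:tools}(1) to $N$. If $N$ is orientable, we get $1\in J$. Otherwise $J$ contains an odd number, and applying the same theorem to the orientation cover gives $2\in J$.
\end{proof}

Fix a finite presentation of a torsion-free group $K$ with unsolvable word problem \cite{CM}. A \emph{word} means a word in its generators.

\begin{prop}\label{prop:family}
For every $4$-manifold $N$ and every $r$ there is an algorithm that assigns to each word $u$ a triangulated $4$-manifold $Y_u\le N$ with the following properties.
\begin{enumerate}
\item If $u=1$ in $K$, then $N\le Y_u$.
\item If $u\ne1$ in $K$, then $Y_u$ is $r$-thin.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\colon Y\to N$ be as in Proposition~\ref{prop:thin}, and put $\Gamma=\pi_1Y$ and $G=\pi_1N$. Since $p$ has degree one, $p_*\colon\Gamma\to G$ is onto and $p^*$ is injective on cohomology modulo $2$. Choose non-trivial elements $k_1,\dots,k_m$ that normally generate $\ker p_*$, and put $L=4r$. Let $K_1,\dots,K_m$ be copies of $K$, and let $u_j$ be the copy of $u$ in $K_j$. Define $\Gamma_u$ by adjoining to $\Gamma*K_1*\dots*K_m$ generators $x_{j,i},y_{j,i}$ for $1\le j\le m$ and $1\le i\le L$, subject to
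\begin{equation}\label{eq:relations}
x_{j,i-1}=x_{j,i}[x_{j,i},y_{j,i}],\qquad x_{j,L}=u_j.
\end{equation}
Here $x_{j,0}:=k_j$ and $[x,y]=xyx^{-1}y^{-1}$.

\emph{Construction of $Y_u$.} Attach orientable $1$-handles to $Y\times[0,1]$, one for each new generator, including the generators of the $K_j$. In the upper boundary, let $U$ be a regular neighbourhood of a wedge of circles representing the $k_j$ and the new generators. We can homotope and extend $p$ so that it is constant on $U$. The virtual bundle $\nu-p^*\nu(N)$, where $\nu$ is the stable normal bundle of the source, has $w_1=w_2=0$. Fix a spin structure on it. This restricts to a spin structure on $U$. None of these choices depends on $u$.

Now attach $2$-handles along circles in $U$ that spell the relators of the $K_j$ and the relations \eqref{eq:relations}. Use the framings for which the spin structure extends, and extend $p$ constantly. We obtain a $5$-dimensional bordism $W$ from $Y$ to a manifold $Y_u$, with $\pi_1W=\Gamma_u$ and $w_i(W)=p^*w_i(N)$ for $i=1,2$. In particular $Y_u\le N$. As in Markov's construction, these surgeries in a fixed spin $1$-handlebody can be carried out algorithmically on triangulations; see \cite{BHP}. Seen from $Y_u$, the bordism has only $3$- and $4$-handles. Hence $\pi_1Y_u=\Gamma_u$, and $H^2(W;\Z/2)\to H^2(Y_u;\Z/2)$ is injective.

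\emph{Proof of (1).} If $u=1$, the relations \eqref{eq:relations} say precisely that all $x_{j,i}$ and all $k_j$ are trivial. So $\Gamma_u=G*G'$ for a group $G'$, and $\Gamma\to\Gamma_u$ is $s\circ p_*$, where $s\colon G\to\Gamma_u$ is the inclusion. We check the conditions of Theorem~\ref{thm:criterion} for $s$.

The first holds because $p_*$ is onto. For the second, suppose that $Y_u$ is almost spin and put $v=w_2^\pi(Y_u)$. By the injectivity just noted, $v$ pulls back to $w_2(W)$. Restricting to $Y$ gives $p^*c^*s^*v=p^*w_2(N)$, and hence $c^*s^*v=w_2(N)$. For the third, the bordism $W$ and $\deg p=1$ give $c_*[Y_u]=\pm s_*c_*[N]$. So $\pm\tau(Y_u)$ is the image of $s_*\tau(N)$ under the inclusion of the first summand of
\[
I_{\Gamma_u}=(\Z\Gamma_u\otimes_{\Z G}I_G)\oplus(\Z\Gamma_u\otimes_{\Z G'}I_{G'}).
\]
We take for $\alpha$ the projection to this summand, with the appropriate sign.

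\emph{Proof of (2).} If $u\ne1$, then the $u_j$ and the $k_j$ have infinite order. Thus $\Gamma_u$ is the fundamental group of a star-shaped tree of groups with infinite cyclic edge groups. The centre carries $\Gamma$. Along the $j$th arm come the free groups $F(x_{j,i},y_{j,i})$ for $i=1,\dots,L$, followed by $K_j$ at the leaf.

Correspondingly, $W$ is homotopy equivalent to the union of $Y$ and presentation complexes $D_j$ of the arms, glued along the $\pi_1$-injective circles $k_j$. The map $p$ is constant on each $D_j$. The universal cover is a tree of spaces with contractible edge spaces, so the module $\pi_2W$ is generated by $\pi_2Y$ and the $\pi_2D_j$. The class $w_2(W)=p^*w_2(N)$ vanishes on these. Hence it comes from $\Gamma_u$, and $Y_u$ is almost spin. The group $\Gamma_u$ is torsion-free because its vertex groups are.

We have two sources of inessential subgroups. First, each $\pi_1D_j$ is inessential, because $p$ is constant on $D_j$. Second, let $\Gamma'$ be the fundamental group of the star with its leaves removed, and let $W'\supset Y$ be the corresponding subcomplex. The assignment $x_{j,i}\mapsto k_j$, $y_{j,i}\mapsto1$ defines a retraction $\rho\colon W'\to Y$ that maps the $j$th arm into the circle $k_j$. Then $p\rho=p$, so $w_1$ and $w_2^\pi$ on $\Gamma'$ are pulled back from $\Gamma$ by $\rho$. Since $Y$ is $r$-thin, every $r$-generated subgroup of $\Gamma'$ is inessential.

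Now let $H\le\Gamma_u$ be any $r$-generated subgroup. To show that it is inessential we may assume, by Grushko's theorem, that it is non-cyclic and freely indecomposable. In $F(x,y)$ the elements $x$ and $x[x,y]$ generate non-conjugate maximal cyclic subgroups. Hence two distinct edges of the Bass--Serre tree that meet at a vertex of type $F(x_{j,i},y_{j,i})$ have trivially intersecting stabilisers. Every segment of length three has such a vertex in its interior. So Theorem~\ref{thm:tools}(3) applies with $D=2$ to a minimal $H$-invariant subtree, which may be a point. The image of this subtree in the star is connected and has at most $4(r-1)<L$ edges. It therefore misses the centre or misses all leaves. In the first case $H$ is conjugate into some $\pi_1D_j$, and in the second into $\Gamma'$. In both cases $H$ is inessential.
\end{proof}

\begin{cor}\label{cor:sparse}
If $N\not\le X$, then for every $r$ there is an $r$-thin manifold $Y$ with $Y\le N$ and $Y\not\le X$.
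\end{cor}

\begin{proof}
Let $Y_u$ be as in Proposition~\ref{prop:family}. By Theorem~\ref{thm:FKKT}, $Y_u\le X$ if and only if some iterated barycentric subdivision of $Y_u$ minus an open $4$-simplex admits a simplicial $w$-map to $X$. The Stiefel--Whitney classes can be computed from the triangulations by Wu's formula. Hence the set $\mathcal U=\{u\mid Y_u\le X\}$ is recursively enumerable.

Since $N\not\le X$, no word in $\mathcal U$ is trivial in $K$. The set of all words that are non-trivial in $K$ is not recursively enumerable. So some $u\ne1$ lies outside $\mathcal U$, and we take $Y=Y_u$.
\end{proof}

\section{Intervals and the proofs of Theorems~\ref{thm:intervals} and~\ref{thm:undecidable}}\label{sec:intervals}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
(1) Let $M$ be orientable and $M\le X\le M\#E$. If $X$ is non-orientable, then $M\#E\le X$ by \eqref{eq:join}. If $X$ is orientable, then composing $X_*\imra M\#E$ with the collapse onto $M$ gives a $w$-map, because $w_2(E)=0$. So $X\le M$.

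(2) If $M$ is orientable and $N$ is not, then $M\#E<N$ by assumption, and we replace $M$ by $M\#E$. So we may assume that $M$ and $N$ are both orientable or both non-orientable. We construct manifolds $Y_s$ that satisfy \eqref{eq:prefix}, with $Y_\emptyset=N$. Lemma~\ref{lem:strings} then completes the proof.

List the strings in order of non-decreasing length. Let $B_t$ be the set of strings that come before $t$ and are not prefixes of $t$. For $t\ne\emptyset$, let $t^-$ be $t$ without its last letter. We choose the $Y_t$ in turn so that
\begin{enumerate}
\item[(a)] $Y_t\not\le Y(B_t)$;
\item[(b)] if $t\ne\emptyset$, then $Y_t\le Y_{t^-}$, and $Y_t$ is $r$-thin for some $r$ such that $\pi_1Y_s$ is $r$-generated for all $s$ before $t$.
\end{enumerate}
For $t=\emptyset$, condition (a) is the assumption $N\not\le M$.

At any stage, (a) and (b) imply \eqref{eq:prefix} for the strings treated so far. Indeed, if $B$ contains a prefix of $t$, then $Y_t\le Y(B)$ by (b). Suppose instead that $B$ contains no prefix of $t$ but $Y_t\le Y(B)$. Either $M$ is non-orientable or all our manifolds are orientable. So Lemma~\ref{lem:absorb} lets us remove from $B$, one at a time, the strings that come after $t$. What remains is a subset of $B_t$, which contradicts (a).

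Let $t$ be the next string. Since $B_t$ contains no prefix of $t^-$, we know that $Y_{t^-}\not\le Y(B_t)$. Corollary~\ref{cor:sparse} now provides $Y_t$ satisfying (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
If $N\le E$, then $N$ is spin or $N\bowtie E$. In the first case $N\le Y$ always holds. In the second it holds exactly when $Y$ is non-orientable.

Suppose $N\not\le E$. Choose $r$ such that $\pi_1N$ is $r$-generated, and take $Y_u$ from Proposition~\ref{prop:family}. If $u=1$, then $N\le Y_u$. If $u\ne1$, then $N\le Y_u\le E\#Y_u$ would give $N\le E$ by Lemma~\ref{lem:absorb}. An algorithm as in the statement would therefore solve the word problem in $K$.
\end{proof}

\section{The immersion order in arbitrary dimension}\label{sec:dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:dimensions}(1)]
For $n\le2$ the order is finite, and the case $n=4$ follows from Theorem~\ref{thm:intervals} applied to $S^4<\CP^2$.

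Let $n\ge5$. For a $4$-manifold $M$, let $M^\circ$ be the complement of an open ball and put $\sigma M=\partial(M^\circ\times D^{n-3})$. The projection $\sigma M\to M^\circ$ and the inclusion $M^\circ\times\{\mathrm{pt}\}\to(\sigma M)_*$ are stably tangential. Hence $\sigma M\le\sigma N$ implies $M\le N$. Conversely, an immersion $M_*\imra N$ is homotopic to a map into $N^\circ$ and so gives a stably tangential map $(\sigma M)_*\to\sigma N$. Stably isomorphic bundles of rank $n$ over an $(n-1)$-complex are isomorphic, so $\sigma M\le\sigma N$ by \cite{Phi}. Thus the $4$-dimensional order embeds in the $n$-dimensional one.

Let $n=3$. Choose distinct odd primes $q',q''$ and $q_s$, one for each string $s$, whose reciprocals have sum less than one. For a string $t$, let $S(t)$ consist of $q',q''$ and the $q_s$ with $s$ a prefix of $t$. Remove $|S(t)|$ discs from $\RP^2$, multiply by $S^1$, and Dehn fill to obtain a Seifert manifold $Y_t$ with
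\[
\pi_1Y_t=\Bigl\langle a,\ h,\ x_q\ (q\in S(t))\Bigm| h\text{ central},\ x_q^q=h^2,\ a^2\textstyle\prod_qx_q=1\Bigr\rangle.
\]
The product is in increasing order, and $a$ is the only orientation-reversing generator. We verify \eqref{eq:prefix} with $M=S^3$.

Let $s$ be a prefix of $t$. Choose an integer $d$ that is $1$ modulo each $q\in S(s)$ and $0$ modulo each $q\in S(t)\smallsetminus S(s)$. Send $h$ to $h^d$. Send $x_q$ to $x_qh^{2(d-1)/q}$ if $q\in S(s)$ and to $h^{2d/q}$ otherwise. These exponents are even, so we can satisfy the last relation by sending $a$ to a suitable $ah^e$. The resulting homomorphism respects $w_1$, so $Y_t\le Y_s$.

Conversely, suppose $Y_t\le Y(B)$. A lift of $w_1(Y_t)$ to $\Z/4$ would vanish on $h^2$, hence on every $x_q$, and hence on $a^2$, which is impossible. So $w_1^2\ne0$ in $H^2(\pi_1Y_t;\Z/2)$. On $\pi_1Y(B)$ the class $w_1^2$ is a sum of classes pulled back from the quotients $\Delta_s=\pi_1Y_s/\langle h\rangle$, $s\in B$. Hence for some $s\in B$ there is a homomorphism $\psi\colon\pi_1Y_t\to\Delta_s$ that is non-zero on $H^2(-;\Z/2)$.

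Now $\Delta_s$ is the group of a closed hyperbolic $2$-orbifold whose singular points are cone points with orders in $S(s)$. Its subgroups of infinite index are free products of cyclic groups of infinite or odd order, and these have $H^2(-;\Z/2)=0$. So the image $H$ of $\psi$ has finite index and therefore trivial centre. It follows that $\psi$ kills $h$ and all $x_q$ with $q\notin S(s)$. Thus $H$ is generated by $g:=|S(s)\cap S(t)|$ elements. A torsion-free subgroup of finite index $m$ in $H$ is a surface group of rank $2-m\chi(H)$, and by Schreier's formula it is generated by $m(g-1)+1$ elements. Hence
\[
g-1>-\chi(H)\ge-\chi(\Delta_s)=|S(s)|-1-\sum_{q\in S(s)}1/q>|S(s)|-2.
\]
So $S(s)\subseteq S(t)$, that is, $s$ is a prefix of $t$. Lemma~\ref{lem:strings} completes the proof.
\end{proof}

For the second part we use the Gysin map of an immersion $f\colon M_*\imra N$ of $n$-manifolds, $n\ge4$. For $i=1,2$ and $R=\Z$ or $\Z/2^k$, it is the composition
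\[
f_!\colon H^i(M;R)\cong H_{n-i}(M;R^w)\cong H_{n-i}(M_*;R^w)\xrightarrow{f_*}H_{n-i}(N;R^w)\cong H^i(N;R).
\]
It commutes with reduction of coefficients. Since $H^i(M_*;R)=H^i(M;R)$, we obtain an endomorphism $e:=f^*f_!$ of $H^i(M;R)$. We write $\langle-\rangle$ for evaluation on the fundamental class modulo $2$.

\begin{lem}\label{lem:gysin}
Let $x,x'$ be classes modulo $2$ on $M$ of degree $1$ or $2$, and let $\gamma$ be a polynomial in the Stiefel--Whitney classes of the complementary degree. Then
\begin{enumerate}
\item $\langle e(x)\,x'\gamma\rangle=\langle x\,e(x')\,\gamma\rangle$;
\item $\langle x\,e(x)\,\gamma\rangle=\langle x^2\gamma\rangle$;
\item $\langle x\operatorname{Sq}^1e(x)\rangle=\langle xw_3\rangle$ if $n=5$, $\deg x=2$ and $N$ is orientable.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\langle f_!(x)\,z\rangle=\langle xf^*z\rangle$, and $f^*$ preserves Stiefel--Whitney classes. So both sides of (1) equal $\langle f_!(x)f_!(x')\gamma\rangle$.

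By Wu's formula, $\langle x^2\gamma\rangle=\langle x\gamma'\rangle$ on every $n$-manifold, where $\gamma'$ is the appropriate component of $v\operatorname{Sq}^{-1}\gamma$ and $v$ is the total Wu class. This $\gamma'$ is a universal polynomial in the Stiefel--Whitney classes. Hence
\[
\langle x\,e(x)\,\gamma\rangle=\langle f_!(x)^2\gamma\rangle=\langle f_!(x)\gamma'\rangle=\langle x\gamma'\rangle=\langle x^2\gamma\rangle.
\]
Part (3) follows in the same way from the identity $x\operatorname{Sq}^1x=w_2\operatorname{Sq}^1x=w_3x$, which holds for classes of degree $2$ on orientable $5$-manifolds \cite{LMP}.
\end{proof}

\begin{prop}\label{prop:unbounded}
For $n\ge4$ and $k\ge2$ there is an $n$-manifold $M_k$ such that $M_k\le N$ forces $H_1(N;\Z)$ to have an element of order $2^k$. For $n=5$ we assume here that $N$ is orientable, and $M_k$ is orientable.
\end{prop}

\begin{proof}
\emph{The case $n\ne5,7$.} Let $w$ be the non-trivial character of $\Z/2^k$. By \cite[Lemma 5.1]{FKKT} there is a non-orientable $4$-manifold $R_k$ with fundamental group $\Z/2^k$ and $c_*[R_k]\ne0$ in $H_4(\Z/2^k;\Z^w)\cong\Z/2$. This class has non-zero reduction modulo $2$. So a generator $y$ of $H^2(\Z/2^k;\Z)$ satisfies $\langle y^2\rangle=1$ on $R_k$. Also $w_1(R_k)^2=0$, since $k\ge2$.

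Write $n-4=2\varepsilon+5\delta+4j$ with $\varepsilon,\delta\in\{0,1\}$ and $j\ge0$. Put
\[
Q=(\mathrm{SU}(3)/\mathrm{SO}(3))^\delta\times\CP^{2j},\qquad M_k=R_k\times(\RP^2)^\varepsilon\times Q.
\]
The manifold $Q$ is simply connected. It is non-zero in the unoriented bordism ring, because its factors are and the ring is polynomial. Choose a Stiefel--Whitney monomial $\gamma_0$ with $\langle\gamma_0\rangle=1$ on $Q$, and put $\gamma=w_1^{2\varepsilon}\gamma_0$. If $\varepsilon=1$, then $w_1(M_k)^2=b^2$, where $b$ generates $H^1(\RP^2;\Z/2)$. In either case $\langle y^2\gamma\rangle=1$ on $M_k$.

The torsion subgroup of $H^2(M_k;\Z)$ is the direct sum of the group $\Z/2^k$ generated by $y$ and, if $\varepsilon=1$, the group $\Z/2$ generated by the integral lift of $b^2$. In the latter case $b^2\gamma=0$. The integral class $e(y)$ is torsion, and $\langle y\,e(y)\,\gamma\rangle=1$ by Lemma~\ref{lem:gysin}(2). So the coefficient of $y$ in $e(y)$ is odd. Hence $e(y)$, and with it $f_!(y)\in H^2(N;\Z)$, has order $2^k$. The torsion subgroups of $H^2(N;\Z)$ and $H_1(N;\Z)$ are isomorphic, which settles this case.

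In the two remaining cases $H_1(M_k;\Z)$ will be finite, and we will find a class $a\in H^1(M_k;\Z/2)$ that lifts to $\tilde a\in H^1(M_k;\Z/2^k)$ and has $e(a)\ne0$. This suffices: the homomorphism $f_!(\tilde a)\colon H_1(N;\Z)\to\Z/2^k$ then takes an odd value on a torsion element, whose order must be divisible by $2^k$.

\emph{The case $n=5$.} The mapping torus of complex conjugation on $\CP^2$ is an orientable Dold manifold \cite{Dol}. Its cohomology modulo $2$ is $\Z/2[a,d]/(a^2,d^3)$, with $\deg a=1$, $w_2=d$ and $w_3=ad$. Let $P_k$ be the result of surgery on a circle representing $2^k$ times a generator of its fundamental group $\Z$. The projection to $S^1$ extends to a map from the trace of the surgery to the Moore complex $S^1\cup_{2^k}D^2$. Let $a$ and $y$ be the classes of degrees $1$ and $2$ pulled back from the generators modulo $2$ of this complex.

Up to homotopy, the trace is the mapping torus with a $2$-cell attached, and also $P_k$ with a $4$-cell attached. So $\pi_1P_k=\Z/2^k$, and $H^2(P_k;\Z/2)$ has basis $w_2,y$. On $P_k$ we have
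\[
ay=0,\qquad \operatorname{Sq}^1y=0,\qquad\langle w_2w_3\rangle=\langle aw_2^2\rangle=1,
\]
the last two equations by bordism invariance. Take $M_k=P_k$. Lemma~\ref{lem:gysin}(3) gives $\operatorname{Sq}^1e(w_2)\ne0$, so $e(w_2)$ is $w_2$ or $w_2+y$. By Lemma~\ref{lem:gysin}(1),
\[
\langle e(a)\,w_2^2\rangle=\langle a\,e(w_2)\,w_2\rangle=1.
\]

\emph{The case $n=7$.} Take $M_k=P_k\times\RP^2$. Then $H^1(M_k;\Z/2)$ has basis $a$ and $b=w_1(M_k)$. By the product formula, the Stiefel--Whitney classes of $P_k$ are polynomials in those of $M_k$. Lemma~\ref{lem:gysin}(2) with $x=b$ and $\gamma=w_2(P_k)w_3(P_k)$ shows that $e(b)$ is $b$ or $b+a$, because $a\gamma=0$. Now take $\gamma=b\,w_2(P_k)^2$. Since $a^2\gamma=0$, Lemma~\ref{lem:gysin}(1) gives
\[
\langle e(a)\,b\gamma\rangle=\langle a\,e(b)\,\gamma\rangle=\langle a\,w_2(P_k)^2\,b^2\rangle=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimensions}(2)]
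The manifolds $S^1$, $\RP^2$ and $\RP^2\times S^1$ are maxima in their dimensions \cite[Section~2]{FKKT}. Let $N$ have dimension $n\ge4$. Since $H_1(N;\Z)$ is finitely generated, Proposition~\ref{prop:unbounded} gives $M_k\not\le N$ for all large $k$. If $n=5$ and $N$ is non-orientable, we apply the proposition to the orientation cover instead; any immersion of the orientable manifold $(M_k)_*$ lifts to it.
\end{proof}

\begin{rem}
The second summand of $T_3$ cannot be dropped from Theorem~\ref{thm:criterion}. The orientation character of $R_2$ is induced by a map $(R_2)_*\to\RP^3\subset\RP^4\#\CP^2$. So for the surjection $\Z/4\to\Z/2$ conditions (1) and (2) hold, and so does the first component of (3). But $R_2\not\le\RP^4\#\CP^2$ by Proposition~\ref{prop:unbounded}.
\end{rem}

\begin{thebibliography}{FHLN}

\bibitem[BHP]{BHP} W. W. Boone, W. Haken and V. Po\'enaru, \emph{On recursively unsolvable problems in topology and their classification}, Contributions to Mathematical Logic, North-Holland, 1968.

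\bibitem[BRR]{BRR} M. Bustamante, E. Reyes and S. Riolo, \emph{Stably tangential strict hyperbolization}, arXiv:2604.05956.

\bibitem[CD]{CD} R. Charney and M. W. Davis, \emph{Strict hyperbolization}, Topology \textbf{34} (1995).

\bibitem[CM]{CM} D. J. Collins and C. F. Miller III, \emph{The word problem in groups of cohomological dimension 2}, Groups St Andrews 1997 in Bath, I, Cambridge Univ. Press, 1999.

\bibitem[DJ]{DJ} M. W. Davis and T. Januszkiewicz, \emph{Hyperbolization of polyhedra}, J. Differential Geom. \textbf{34} (1991).

\bibitem[Dol]{Dol} A. Dold, \emph{Erzeugende der Thomschen Algebra $\mathfrak N$}, Math. Z. \textbf{65} (1956).

\bibitem[DR]{DR} A. Dranishnikov and Yu. Rudyak, \emph{On the Berstein--Svarc theorem in dimension 2}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009).

\bibitem[FHLN]{FHLN} J. Fiala, J. Hubi\v cka, Y. Long and J. Ne\v set\v ril, \emph{Fractal property of the graph homomorphism order}, arXiv:1606.07881.

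\bibitem[FKKT]{FKKT} M. Freedman, D. Kasprowski, M. Kreck and P. Teichner, \emph{Immersions of punctured 4-manifolds: with applications to Quantum Cellular Automata}, with an appendix by A. W. Reid, arXiv:2208.03064.

\bibitem[HN]{HN} J. Hubi\v cka and J. Ne\v set\v ril, \emph{Some examples of universal and generic partial orders}, arXiv:1002.1633.

\bibitem[KW1]{KW1} I. Kapovich and R. Weidmann, \emph{Nielsen methods and groups acting on hyperbolic spaces}, Geom. Dedicata \textbf{98} (2003).

\bibitem[KW2]{KW2} I. Kapovich and R. Weidmann, \emph{Acylindrical accessibility for groups acting on $\mathbb R$-trees}, Math. Z. \textbf{249} (2005).

\bibitem[LMP]{LMP} G. Lusztig, J. Milnor and F. P. Peterson, \emph{Semi-characteristics and cobordism}, Topology \textbf{8} (1969).

\bibitem[LR]{LR} J.-F. Lafont and L. Ruffoni, \emph{Special cubulation of strict hyperbolization}, Invent. Math. \textbf{236} (2024); arXiv:2206.03620.

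\bibitem[NR]{NR} J. Ne\v set\v ril and V. R\"odl, \emph{Chromatically optimal rigid graphs}, J. Combin. Theory Ser. B \textbf{46} (1989).

\bibitem[Phi]{Phi} A. Phillips, \emph{Submersions of open manifolds}, Topology \textbf{6} (1967).

\bibitem[Tur]{Tur} V. G. Turaev, \emph{Three-dimensional Poincar\'e complexes: homotopy classification and splitting}, Math. USSR-Sb. \textbf{67} (1990).

\bibitem[Wei]{Wei} R. Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. \textbf{85} (2002).

\end{thebibliography}
\end{document}
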